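\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wei}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Critical oscillation of the heat capacity]{The critical oscillation of the heat capacity in parabolic Calder\'on--Zygmund estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $L^p$ gradient estimates for $\beta(x)u_t-\dv(\bA\nabla u)=\dv F$ in dimension $n\ge2$, where $\bA$ is merely measurable in time and has ellipticity ratio $\kappa$. The existing theory requires the weighted mean oscillation of the heat capacity $\beta$ to be below an unspecified constant. We prove that such a condition is indispensable for every $p\neq2$, and that its true size as $\kappa\to0$ is $\kappa^{|1/2-1/p|}$, up to a power of $\log(1/\kappa)$. Above this size the estimates fail for the Cauchy and conormal problems, even with $\beta$ uniformly close to $1$ and with a two-valued matrix $\bA$ independent of $x$. Below it they hold in the whole space and, for $p>2$, locally for singular-degenerate $\beta$. The proofs rest on an explicit frequency cascade and on a nearly optimal estimate of the time regularity of anisotropic heat flows.
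\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem settings and motivations}
Let $n\geq2$. This paper concerns $L^p$ estimates of $\nabla u$ for the equation
\begin{equation}\label{eqn}
\beta(x)u_t-\dv(\bA(x,t)\nabla u)=\dv F .
\end{equation}
The heat capacity $\beta$ is a weight, that is, a locally integrable and almost everywhere positive function. The matrix $\bA$ is measurable and, for some $\kappa\in(0,1]$,
\begin{equation}\label{ellip}
\kappa|\xi|^2\le\wei{\bA(x,t)\xi,\xi}\quad\text{for all }\xi\in\R^n,\qquad |\bA(x,t)|\le1 .
\end{equation}

Fang and Phan developed a $W^{1,p}$ theory for \eqref{eqn} with conormal \cite{FP} and Dirichlet \cite{FP1} boundary conditions, in which no regularity of $\bA$ in $t$ is required. Their central hypothesis is that the weighted mean oscillation of $\beta$ be smaller than a constant obtained by compactness. It is not evident that this hypothesis belongs to the problem. Consider the model
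\begin{equation}\label{model}
\beta(x)u_t=\dv(\bA(t)\nabla u),\qquad \tfrac12\le\beta\le2 .
\end{equation}
If $\beta$ is constant, solutions are smooth in $x$ however rough $\bA(t)$ is. If $\bA$ is constant, then $u_t$ is again a solution and so is locally bounded. Hence $\nabla u$ is locally bounded however rough $\beta$ is. A change of time extends this to $\bA(t)=a(t)\bA_0$, and thus to every equation \eqref{model} in one space dimension. Each kind of roughness is harmless by itself.

We show that together they destroy the $L^p$ estimate for every $p\ne2$, and we determine how much oscillation of $\beta$ the estimate tolerates.

\subsection{Main results}
We write $(f)_E$ for the average of $f$ over $E$, and $\beta(E)=\int_E\beta\,dx$. Following \cite{FP}, we measure the oscillation of $\beta$ in an open set $D$ by
\[
[[\beta]]_D=\sup_{B\subset D}\Big(\frac1{\beta(B)}\int_B|\beta-(\beta)_B|^2\beta^{-1}\,dx\Big)^{1/2},
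\]
where $B$ runs over balls. In particular, $|\beta-1|\le\ep\le\frac12$ implies $[[\beta]]_D\le4\ep$.

Let $\Omega$ be either $\R^n$ or a bounded $C^1$ domain, and let $\Omega_T=\Omega\times(0,T)$. Suppose that $\beta,\beta^{-1}\in L^\infty$ and $F\in L^2(\Omega_T)^n$. By the classical variational theory there is a unique $u\in L^2((0,T),W^{1,2}(\Omega))$ such that
\[
\int_{\Omega_T}\big(-\beta u\varphi_t+\wei{\bA\nabla u+F,\nabla\varphi}\big)\,dxdt=0
\quad\text{for all }\varphi\in C_0^\infty(\R^n\times(-\infty,T)).
\]
We call $u$ the \emph{energy solution}. It has zero initial value and, when $\Omega$ is bounded, zero conormal data. The estimate in question is
\begin{equation}\label{CZ}
\|\nabla u\|_{L^p(\Omega_T)}\le N\|F\|_{L^p(\Omega_T)}\qquad\text{for all }F\in (L^2\cap L^p)(\Omega_T)^n .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$, $p\in(1,\infty)\setminus\{2\}$, $\kappa\in(0,1]$ and $T>0$. There are a constant $c=c(n,p)>0$ and an absolute constant $C_*$ with the following properties.
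\begin{enumerate}[leftmargin=*]
\item[\textup{(i)}] Suppose that $\bA=\bA(t)$ satisfies \eqref{ellip}, that $\beta,\beta^{-1}\in L^\infty(\R^n)$, and that
\[
[[\beta]]_{\R^n}\le c\,\kappa^{|\frac12-\frac1p|}\,\big(\log(e/\kappa)\big)^{-3}.
\]
Then \eqref{CZ} holds for $\Omega=\R^n$ with $N=N(n,p,\kappa)$.
\item[\textup{(ii)}] Suppose that $C_*\kappa^{|\frac12-\frac1p|}\le\ep\le1/C_*$, and let $\Omega$ be $\R^n$ or any bounded $C^1$ domain. There are a measurable $\beta$ with $|\beta-1|\le\ep$ and a two-valued diagonal matrix $\bA(t)$ satisfying \eqref{ellip} for which \eqref{CZ} is false for every $N$. If $p>2$, there is moreover a bounded $F$ with compact support in $\Omega_T$ whose energy solution has $\nabla u\notin L^p(\Omega_T)$.
\end{enumerate}
\end{theorem}

Thus the largest admissible oscillation is $\kappa^{|1/2-1/p|+o(1)}$ as $\kappa\to0$. In \cite{FP} the ellipticity bounds are $\nu$ and $\nu^{-1}$, which corresponds to $\kappa=\nu^2$ after a dilation of time. Part (ii) shows that the smallness hypothesis on $\beta$ in \cite[Theorem 1.1]{FP} cannot be dropped for any $p\neq2$. For small $\nu$ and Muckenhoupt bound $M_0\ge2$, the constant $\delta$ there cannot exceed $4C_*\nu^{|1-2/p|}$.

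The bounds on $\beta$ in part (i) serve only to define the energy solution. That part follows from a local estimate which admits singular-degenerate weights and matrices depending on $x$. For $z=(x,t)$ we use the cylinders
\[
Q_{r,\beta}(z)=B_r(x)\times\big(t-\mathfrak h(x,r),\,t+\mathfrak h(x,r)\big),\qquad \mathfrak h(x,r)=r^2(\beta)_{B_r(x)},
\]
a two-sided variant of those in \cite{FP,FP1}. For an open set $Q\subset\R^{n+1}$, let
\[
[[\bA]]_Q=\sup_{Q_{r,\beta}(z)\subset Q}\Big(\fint_{Q_{r,\beta}(z)}|\bA(y,\tau)-(\bA(\cdot,\tau))_{B_r(x)}|^2\,dyd\tau\Big)^{1/2}.
\]
A \emph{weak solution} in a cylinder $B\times I$ is a function $u\in L^2(I,W^{1,2}(B))$ with $\beta u\in L^1_{\rm loc}$ that satisfies \eqref{eqn} in the sense of distributions.

\begin{theorem}\label{interior}
Let $n\ge2$, $p>2$ and $\kappa\in(0,1]$. There are positive constants $c=c(n,p)$, $\delta_1=\delta_1(n,p,\kappa)$ and $N=N(n,p,\kappa)$ with the following property. Suppose that \eqref{ellip} holds in $Q=Q_{4R,\beta}(z_0)$, where $z_0=(x_0,t_0)$, and that
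\begin{equation}\label{small}
[[\beta]]_{B_{4R}(x_0)}\le c\,\kappa^{\frac12-\frac1p}\big(\log(e/\kappa)\big)^{-3},\qquad [[\bA]]_Q\le\delta_1 .
\end{equation}
Then every weak solution of \eqref{eqn} in $Q$ with $F\in L^p(Q)^n$ satisfies
\[
\Big(\fint_{Q_{R,\beta}(z_0)}|\nabla u|^p\Big)^{1/p}\le N\Big(\fint_Q|\nabla u|^2\Big)^{1/2}+N\Big(\fint_Q|F|^p\Big)^{1/p}.
\]
\end{theorem}

Part (ii) of Theorem \ref{main} comes from a singular solution of the homogeneous equation.

\begin{theorem}\label{counter}
There is an absolute constant $C_*$ such that the following holds. Let $n\ge2$, $p>2$ and $C_*\kappa^{\frac12-\frac1p}\le\ep\le1/C_*$. There are a measurable $\beta$ with $|\beta-1|\le\ep$, a two-valued diagonal matrix $\bA(t)$ satisfying \eqref{ellip}, a time $T_*>0$, and a bounded local weak solution $u$ of \eqref{model} in $\R^n\times(0,\infty)$, such that $|\nabla u|^p$ is not integrable in any neighborhood of $(0,T_*)$.
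\end{theorem}

Two points are not settled here. One is the logarithmic gap between the two parts of Theorem \ref{main}. The other is whether \eqref{small} remains sufficient up to a conormal boundary.

\subsection{Literature review and state of the art}
For $\beta\equiv1$, Krylov \cite{Kr07} proved $L^p$ estimates for all $p$ when $\bA$ is measurable in $t$ and of vanishing mean oscillation in $x$. Heat capacities that are powers of $x_n$ were treated by Dong, Phan and Tran \cite{DPT}. For general weights the closest results are those of Fang and Phan \cite{FP,FP1}, which give neither the size of the smallness constant nor its necessity. Theorem \ref{interior} is a quantitative form of the interior estimate \cite[Theorem 5.1]{FP1}, with the optimal power of $\kappa$. Estimates with half a time derivative on the right-hand side were proved by Jung and Kim \cite{JK} and by Dong, Jung and Kim \cite{DJK}. Our Proposition \ref{key} is of this type, and its point is the dependence on $\kappa$.

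The known counterexamples to $L^p$ gradient estimates, such as those of Meyers \cite{Me}, Krylov \cite{Kr16}, and Dong and Li \cite{DL}, use diffusion coefficients that are rough in $x$. In particular, \cite{DL} disproves the estimate for every $p\ne2$ in one space dimension, with a coefficient $a(x,t)$ built by convex integration. As noted above, no one-dimensional example has the separated form \eqref{model}. To our knowledge, Theorem \ref{counter} is the first counterexample of this form.

\subsection{Main difficulties and our approaches}
In the counterexample, diffusion is strong in the directions $x_1$ and $x_2$ alternately. Let $r=\sqrt\kappa$. During a time $r^{2k}$, a wave of length $r^k$ in the strong direction interacts with $\beta$. This creates a wave of length $r^{k+1}$ in the weak direction, whose amplitude is smaller by a factor of order $\ep$. Then the directions are exchanged. The $k$-th step contributes roughly $(\ep^pr^{2-p})^k$ to $\int|\nabla u|^p$, which explains the exponent. The alternation recalls the shear flows used for passive scalars \cite{DEIJ}, although here there is no transport. The difficulty is that errors could be amplified as fast as the wave. They are not, because to leading order an error in the old wave changes only the amplitude of the new one and leaves its shape intact.

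For the positive results, we view $(\beta-1)u_t$ as a perturbation in a space with slightly more than half a derivative in time. Pointwise bounds on the Gaussian kernel lose too high a power of $\kappa$. We use instead that the variation of the propagator in time is controlled by the monotone quantity $\log\det\int\bA\,dt$. Unbounded weights are reduced to bounded ones by the John--Nirenberg inequality and an energy estimate involving half a time derivative, an idea that goes back to Kaplan \cite{Ka}. This replaces the compactness argument of \cite{FP}. We finish with the level set method of Caffarelli and Peral \cite{CP}, in the exit time form of Acerbi and Mingione \cite{AM}.

\subsection{Organization of the paper}
Section \ref{sec2} collects facts on weights and cylinders. Section \ref{sec3} contains the time regularity estimate. Theorems \ref{interior}, \ref{counter} and \ref{main} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, and Section \ref{sec7} gives examples. Section \ref{sec5} is independent of Sections \ref{sec2}--\ref{sec4}.

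\section{Weighted inequalities and weighted parabolic cylinders}\label{sec2}
In Sections \ref{sec2}--\ref{sec4} we fix $p>2$. There, $N$ and $c$ denote positive constants that depend \emph{only on $n$ and $p$}. We set
\[
L=\log\frac e\kappa,\quad s=\frac12+\frac1{6L},\quad q_1=p+\frac1L,\quad
\frac1{m_0}=\min\Big\{\frac1{4n+8},\frac12-\frac1p\Big\},\quad\frac1{q_0}=\frac12-\frac1{m_0}.
\]
Thus $\frac12<s\le\frac23$ and $2<q_0\le p<q_1\le p+1$. Since $\kappa^{-1/L}\le e$,
\begin{equation}\label{power}
\kappa^{\frac1q-s}\le e\,\kappa^{\frac1p-\frac12}\qquad\text{for }q_0\le q\le q_1 .
\end{equation}
The letter $\K$ denotes a quantity of the form $e^{NL}=(e/\kappa)^N$, which may change from line to line. We write $Q_\rho=B_\rho\times(-\rho^2,\rho^2)$ and $I=(-16,16)$.

Given $Q_{4R,\beta}(z_0)$, let $\bar\beta=(\beta)_{B_{4R}(x_0)}$. Substitute $(x_0+Rx,t_0+R^2\bar\beta t)$ for $(x,t)$, and divide $\beta$ by $\bar\beta$ and $u$ by $R$. This preserves \eqref{eqn}, the values of $\nabla u$ and $F$, the family of weighted cylinders, and both oscillations. It turns $Q_{4R,\beta}(z_0)$ into $Q_4$. We therefore work under the normalization
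\begin{equation}\label{norm}
(\beta)_{B_4}=1,\qquad[[\beta]]_{B_4}\le\delta\le c_0,
\end{equation}
where $c_0=c_0(n,p)$ is sufficiently small.

\begin{lemma}\label{JN}
Assume \eqref{norm}. Then $\|\beta\|_{L^{m_0}(B_4)}+\|\beta^{-1}\|_{L^{m_0}(B_4)}\le N$. Moreover, there is $c_1=c_1(n,p)>0$ such that for each $\lambda\in(0,1)$ the function $b=(\beta-1)\mathbf 1_{B_4\cap\{|\beta-1|\le\lambda\}}$ satisfies
\[
\|\beta^{-1/2}(\beta-1-b)\|_{L^{m_0}(B_4)}\le Ne^{-c_1\lambda/\delta}.
\]
\end{lemma}

\begin{proof}
Since $(\log y)^2\le(y-1)^2/y$, we have $\fint_B|\log(\beta/(\beta)_B)|^2\le\delta^2$ for every ball $B\subset B_4$. So $\log\beta$ has mean oscillation at most $2\delta$ on these balls, and $|(\log\beta)_{B_4}|\le\delta$. The John--Nirenberg inequality on a ball \cite[Chapter 18]{HKM} gives
\[
\int_{B_4}\exp(c|\log\beta|/\delta)\,dx\le N.
\]
This proves the first assertion. On $E=B_4\cap\{|\beta-1|>\lambda\}$ we have $|\log\beta|\ge\lambda/2$, so $|E|\le Ne^{-c\lambda/\delta}$. The function to be estimated is at most $(\beta^{1/2}+\beta^{-1/2})\mathbf 1_E$ in modulus. The first factor is bounded in $L^{2m_0}(B_4)$, and H\"older's inequality concludes the proof.
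\end{proof}

Since $m_0\ge n+1$, the H\"older and Sobolev inequalities now give
\begin{equation}\label{embed}
\int_{B_4}\beta\,|\varphi|^2\,dx\le N\|\varphi\|^2_{W^{1,2}(B_4)} .
\end{equation}

\begin{lemma}\label{cyl}
Assume \eqref{norm}.
\begin{enumerate}[leftmargin=*]
\item[\textup{(i)}] If $B_r(x)\subset B_4$, then $2\mathfrak h(x,r/2)\le\mathfrak h(x,r)\le8\mathfrak h(x,r/2)$. If $x\in B_3$ and $r\le1$ is dyadic, then $r^3/2\le\mathfrak h(x,r)\le2r$.
\item[\textup{(ii)}] Let $z,z'\in Q_3$ and let $r'\le r\le\frac14$ be dyadic. If $Q_{r',\beta}(z')$ meets $Q_{r,\beta}(z)$, then $Q_{r',\beta}(z')\subset Q_{4r,\beta}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\fint_{B'}|\beta-(\beta)_{B'}|\le\delta(\beta)_{B'}$ for balls $B'\subset B_4$. If $B\subset B'$ and the radii have ratio at most $4$, it follows that $|(\beta)_B/(\beta)_{B'}-1|\le4^n\delta\le\frac1{10}$. This gives the first claim of (i), and also $\mathfrak h(x,1)\in[0.9,1.1]$ for $x\in B_3$. The second claim follows by iteration.

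In (ii), both $B_r(x)$ and $B_r(x')$ lie in $B_{4r}(x)$. Hence $\mathfrak h(x,r)$ and $\mathfrak h(x',r')\le\mathfrak h(x',r)$ are at most $\frac{1.1}{16}\mathfrak h(x,4r)$. Therefore $\mathfrak h(x,r)+2\mathfrak h(x',r')\le\mathfrak h(x,4r)$.
\end{proof}

Consequently, Vitali's covering lemma with enlargement factor $4$, and Lebesgue's differentiation theorem, hold in $Q_3$ for weighted cylinders of small dyadic radii. Note also that $Q_{1,\beta}(0)\subset Q_{3/2}$. The next proof starts as that of \cite[Lemma 4.4]{FP}.

\begin{lemma}\label{SP}
Assume \eqref{norm}. Let $u\in L^2(I,W^{1,2}(B_4))$ satisfy $\beta u_t=\dv J$ in $Q_4$. Then, after a suitable constant is subtracted from $u$,
\[
\|u\|_{L^{2+2/n}(Q_3)}\le N\big(\|\nabla u\|_{L^2(Q_4)}+\|J\|_{L^2(Q_4)}\big).
\]
\end{lemma}

\begin{proof}
We may assume that the sum in parentheses is at most $1$. Choose $0\le\psi\in C_0^\infty(B_4)$ with $\int\beta\psi=1$ and $\|\psi\|_{C^1}\le N$. The function $\mu(t)=\int\beta u\psi\,dx$ satisfies $\mu'=-\int\wei{J,\nabla\psi}dx$. After subtracting a constant we thus have $|\mu|\le N$. Since $\|\beta\|_{L^2(B_4)}\le N$, Poincar\'e's inequality gives $\|u(t)-\mu(t)\|_{L^2(B_4)}\le N\|\nabla u(t)\|_{L^2(B_4)}$. Hence $\|u\|_{L^2(I,W^{1,2}(B_4))}\le N$.

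Let $\zeta\in C_0^\infty(Q_4)$ equal $1$ on $Q_3$. Test the equation with $\zeta^2u$, which is justified by mollification in time, and use \eqref{embed}. We get $\sup_t\int\beta\zeta^2u^2dx\le N$, and therefore $\sup_t\|\zeta u\|_{L^1(B_4)}\le N$. It remains to apply the Gagliardo--Nirenberg inequality $\int|w|^{2+2/n}dx\le N\|\nabla w\|_{L^2}^2\|w\|_{L^1}^{2/n}$ to $w=\zeta u$ and integrate in $t$.
\end{proof}

\section{Function spaces and time regularity for simple equations}\label{sec3}
In this section $\bar\bA(t)$, $t\in\R$, is a measurable matrix satisfying \eqref{ellip}. The operator $\dv(\bar\bA(t)\nabla\,\cdot)$ depends only on the symmetric part of $\bar\bA$, so we take $\bar\bA$ symmetric.

\subsection{Function spaces and the propagator}
Let $X_q=L^2(\R^n)\cap L^q(\R^n)$. Functions on $I$ are extended by zero for $t\le-16$, and we write $\Delta_hf(t)=f(t)-f(t-h)$. Let $\cN_q$ be the Banach space of all $f\in L^q(I,X_q)$ with
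\[
\|f\|_{\cN_q}=\sup_{h>0}h^{-s}\|\Delta_hf\|_{L^q(I,X_q)}<\infty .
\]
The choice $h=32$ shows that $\|f\|_{L^q(I,X_q)}\le N\|f\|_{\cN_q}$. Multiplication by a function $b(x)$ has norm at most $\|b\|_{L^\infty}$ on $\cN_q$.

For $\tau<t$ let $M=M(t,\tau)=\int_\tau^t\bar\bA(\sigma)d\sigma$. Its eigenvalues lie between $\kappa(t-\tau)$ and $t-\tau$. Let $P(t,\tau)$ be the Fourier multiplier with symbol $e^{-\wei{M\xi,\xi}}$, and put $P(t,\tau)=0$ for $\tau\ge t$. Then
\[
\cR f(t)=\int_\R P(t,\tau)f(\tau)\,d\tau
\]
solves $w_t-\dv(\bar\bA\nabla w)=f$. For a convolution operator, $\|\cdot\|$ denotes the $L^1$ norm of its kernel. This dominates its norm on every $X_q$, and $\|P(t,\tau)\|\le1$.

The substitution $x=M^{1/2}y$ turns the kernel of $P$ into a fixed Gaussian. It turns $\bar\bA(t)$ into the nonnegative matrix $M^{-1/2}\bar\bA(t)M^{-1/2}$, whose norm is at most its trace. Therefore, almost everywhere in $\{\tau<t\}$,
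\begin{equation}\label{logdet}
\|\partial_tP\|\le N\tr(\bar\bA(t)M^{-1})=N\,\partial_t\log\det M,\qquad
\|\partial_\tau P\|\le-N\,\partial_\tau\log\det M .
\end{equation}
The same substitution gives the cruder bounds
\begin{equation}\label{crude}
\|\nabla^j\partial_t^a\partial_\tau^{a'}P(t,\tau)\|\le N(\kappa(t-\tau))^{-j/2-a-a'},\qquad j,a,a'\in\{0,1\}.
\end{equation}

\begin{lemma}\label{schur}
For $h,\ell>0$, let $\Lambda=L+|\log(h/\ell)|$ and
\[
k(t,\tau)=P(t,\tau)-P(t-h,\tau)-P(t,\tau+\ell)+P(t-h,\tau+\ell).
\]
Then
\[
\sup_\tau\int_\R\|k(t,\tau)\|\,dt\le N\Lambda h,\qquad
\sup_t\int_\R\|k(t,\tau)\|\,d\tau\le N\Lambda\min\{\ell,h/\kappa\}.
\]
\end{lemma}

\begin{proof}
The kernel vanishes for $t\le\tau$. Let $D=4(h+\ell)\kappa^{-2}$. For $t-\tau\ge D$, \eqref{crude} gives $\|k(t,\tau)\|\le Nh\ell(\kappa(t-\tau))^{-2}$. This region contributes at most $N\min\{h,\ell\}$ to either integral.

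For the region $0<t-\tau<D$ we use three estimates. Treating $t<\tau+2h$ trivially, and using \eqref{logdet} for the other values of $t$, we obtain
\begin{equation}\label{s1}
\int_\tau^{\tau+D}\|P(t,\tau)-P(t-h,\tau)\|\,dt\le4h+Nh\log\frac{\det M(\tau+D,\tau)}{\det M(\tau+h,\tau)}
\le Nh\log\frac{D}{\kappa h}.
\end{equation}
In the same way,
\begin{equation}\label{s2}
\int_{t-D}^t\|P(t,\tau)-P(t,\tau+\ell)\|\,d\tau\le N\ell\log\frac D{\kappa\ell}.
\end{equation}
Finally, \eqref{crude} gives
\begin{equation}\label{s3}
\int_{t-D}^t\|P(t,\tau)-P(t-h,\tau)\|\,d\tau\le N\int_0^D\min\Big\{1,\frac h{\kappa\sigma}\Big\}d\sigma\le N\frac h\kappa\log\frac Dh .
\end{equation}
All three logarithms are at most $N\Lambda$. Apply \eqref{s1} at $\tau$ and at $\tau+\ell$ to get the first assertion. For the second, apply either \eqref{s2} at $t$ and at $t-h$, or \eqref{s3} twice, once after shifting $\tau$ by $\ell$.
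\end{proof}

\subsection{The time regularity estimate}
\begin{proposition}\label{key}
Let $q_0\le q\le q_1$. There is a linear operator $\cT$ on $\cN_q$ such that $w=\cT f$ solves $w_t-\dv(\bar\bA\nabla w)=f_t$ in distributions on $\R^n\times(-\infty,16)$, and
\[
\|\cT f\|_{\cN_q}\le NL\,\kappa^{\frac1p-\frac12}\|f\|_{\cN_q},\qquad
\|\nabla\cT f\|_{L^q(I,X_q)}\le\K\|f\|_{\cN_q}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{\cN_q}=1$ and $f^\ell(t)=\fint_{t-\ell}^tf$. Then $f=\sum_\ell(f^\ell-f^{2\ell})$ in $L^q(I,X_q)$, where $\ell$ runs over $2^{\mathbb Z}$. Also $\partial_t(f^\ell-f^{2\ell})=\frac1{2\ell}\Delta_\ell\Delta_\ell f$. Put
\[
w_\ell(t)=\cR\big(\partial_t(f^\ell-f^{2\ell})\big)(t)=\frac1{2\ell}\int_\R\big(P(t,\tau)-P(t,\tau+\ell)\big)\Delta_\ell f(\tau)\,d\tau .
\]
Then $\Delta_hw_\ell(t)=\frac1{2\ell}\int k(t,\tau)\Delta_\ell f(\tau)d\tau$. Write $\ell=\vartheta h/\kappa$. Schur's test and Lemma \ref{schur} give
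\begin{align*}
\|\Delta_hw_\ell\|_{L^q(I,X_q)}&\le N\Lambda\,\ell^{s-1}h^{1/q}\min\{\ell,h/\kappa\}^{1-1/q}\\
&\le Nh^s\kappa^{\frac1q-s}(L+|\log\vartheta|)\min\{\vartheta^{s-1/q},\vartheta^{s-1}\}.
\end{align*}
Here $s-1/q\ge1/m_0$ and $1-s\ge1/3$. The sum over $\ell$ is therefore at most $NL\kappa^{1/q-s}h^s$. Taking $h=32$, we see that $\cT f:=\sum_\ell w_\ell$ converges in $L^q(I,X_q)$, so it solves the equation. The first estimate follows from \eqref{power}.

By \eqref{crude}, $\|\nabla P(t,\tau)-\nabla P(t,\tau+\ell)\|\le\K\,\phi(t-\tau)$. Here $\phi(\sigma)$ equals $\sigma^{-1/2}$ on $(0,\ell)$, $(\sigma-\ell)^{-1/2}$ on $(\ell,2\ell)$, and $\ell\sigma^{-3/2}$ for $\sigma>2\ell$. Since $\int\phi\le N\ell^{1/2}$, we get $\|\nabla w_\ell\|_{L^q(I,X_q)}\le\K\ell^{-1/2}\min\{\ell^s,1\}$. The sum of these bounds is at most $\K/(s-\frac12)=6L\K$, which proves the second estimate.
\end{proof}

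We now fix
\begin{equation}\label{lambda}
\lambda=c_2\,\kappa^{\frac12-\frac1p}L^{-1},
\end{equation}
with $c_2=c_2(n,p)\le\frac12$ so small that $\lambda\|\cT\|_{\cN_q\to\cN_q}\le\frac12$ for all $q\in[q_0,q_1]$.

\begin{proposition}\label{ref}
Let $|b(x)|\le\lambda$, and let $f\in L^2(\R^n\times I)$ vanish outside $Q_4$. Let $v\in L^2(I,W^{1,2}(\R^n))$ be the variational solution of
\[
(1+b)v_t-\dv(\bar\bA\nabla v)=f,\qquad v(\cdot,-16)=0 .
\]
\begin{enumerate}[leftmargin=*]
\item[\textup{(i)}] If $q_0\le q\le q_1$, $m\ge2$ and $0\le\frac1m-\frac1q\le\frac1{4n+8}$, then $\|v\|_{\cN_q}+\|\nabla v\|_{L^q(I,X_q)}\le\K\|f\|_{L^m}$.
\item[\textup{(ii)}] If $f=0$ in $Q_2$, then $\|\nabla v\|_{L^{q_1}(Q_{3/2})}\le\K\|f\|_{L^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose first that $b=0$, so that $v=\cR f$. Let $\alpha=\frac1m-\frac1q$ and $\sigma=t-\tau\in(0,32)$. As operators from $X_m$ to $X_q$, the operators $P$, $\nabla P$ and $\partial_tP$ have norms at most $\K\sigma^{-n\alpha/2}$, $\K\sigma^{-1/2-n\alpha/2}$ and $\K\sigma^{-1-n\alpha/2}$. For $h\le32$, the norm of $P(t,\tau)-P(t-h,\tau)$ is thus at most
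\[
\K h^{3/4}\big(\sigma^{-3/4-n\alpha/2}+\mathbf 1_{\{\sigma>h\}}(\sigma-h)^{-3/4-n\alpha/2}\big).
\]
Since $\frac34+\frac{n\alpha}2\le\frac78-\alpha$, the expression in parentheses is bounded in $L^{1/(1-\alpha)}(0,32)$, and so is $\sigma^{-1/2-n\alpha/2}$. Young's inequality in time gives (i) for $\cR f$.

For general $b$, the equation $\tilde v=\cR f-\cT(b\tilde v)$ has a solution with $\|\tilde v\|_{\cN_q}\le2\|\cR f\|_{\cN_q}$, by the choice of $\lambda$. Proposition \ref{key} bounds $\nabla\tilde v$ in $L^q(I,X_q)$. Thus $\tilde v$ belongs to $L^2(I,W^{1,2}(\R^n))$, vanishes for $t<-16$, and solves the equation of $v$ on $\R^n\times(-\infty,16)$. By uniqueness, $\tilde v=v$.

(ii) For $\zeta\in C_0^\infty(Q_2)$, the function $\zeta v$ solves the same problem with right-hand side
\[
(1+b)\zeta_tv-2\wei{\bar\bA\nabla\zeta,\nabla v}-v\dv(\bar\bA\nabla\zeta).
\]
By (i), a bound for $v$ and $\nabla v$ in $L^m$ on the support of $\zeta$ gives a bound in $L^q$ where $\zeta=1$, at the cost of a factor $\K$. Start from the bound in $L^{q_0}$ given by (i) with $m=2$. At most $2n+4$ such steps, with nested cut-offs, reach $q_1$ on $Q_{3/2}$.
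\end{proof}

\section{Interior regularity estimates and proof of Theorem \ref{interior}}\label{sec4}
\subsection{Approximation estimates}
Let $\bar\bA(t)=(\bA(\cdot,t))_{B_4}$ for $t\in I$, and let $\bar\bA(t)$ be the identity matrix otherwise.

\begin{proposition}\label{approx}
Assume \eqref{ellip} and \eqref{norm}. Let $\eta\in(0,1)$, and let $u$ be a weak solution of \eqref{eqn} in $Q_4$. Suppose that
\begin{equation}\label{apphyp}
e^{-c_1\lambda/\delta}\le\eta,\qquad\|\bA-\bar\bA\|_{L^{m_0}(Q_4)}\le\eta,
\end{equation}
and that $\fint_{Q_4}(|\nabla u|^2+\eta^{-2}|F|^2)\le1$. Then there is a function $v$ such that
\[
\int_{Q_{3/2}}|\nabla u-\nabla v|^2\le\K\eta,\qquad\int_{Q_{3/2}}|\nabla v|^{q_1}\le\K ,
\]
where $\K$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
By Lemma \ref{SP} we may assume that $\|u\|_{L^{2+2/n}(Q_3)}\le N$. Redefine $\beta=1$ and $\bA=\bar\bA$ for $x\notin B_4$. Let $\zeta\in C_0^\infty(Q_3)$ equal $1$ on $Q_2$. Then $w=\zeta u$ solves $\beta w_t-\dv(\bA\nabla w)=f+\dv G_0$ in $\R^n\times I$, where
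\[
f=\beta\zeta_tu-\wei{\bA\nabla u+F,\nabla\zeta}-\dv(u\bar\bA\nabla\zeta),\qquad G_0=\zeta F-u(\bA-\bar\bA)\nabla\zeta .
\]
The function $f$ vanishes in $Q_2$. Since $m_0\ge2n+2$, H\"older's inequality gives $\|f\|_{L^2}\le N$ and $\|G_0\|_{L^2}\le N\eta$.

Take $b$ from Lemma \ref{JN}, with $\lambda$ as in \eqref{lambda}, and put $d=\beta-1-b$. Then $\|\beta^{-1/2}d\|_{L^{m_0}(\R^n)}\le N\eta$. Let $v$ be the solution in Proposition \ref{ref}. It vanishes for $t<-9$, and part (ii) of that proposition gives the second assertion. Part (i) gives
\begin{equation}\label{vbound}
\|v\|_{\cN_{q_0}}+\|\nabla v\|_{L^{q_0}(I,X_{q_0})}\le\K .
\end{equation}

Let $\chi(t)$ be smooth and nonincreasing, with $\chi=1$ for $t\le9$ and $\chi=0$ for $t\ge15$. Set $Z=\chi(w-v)$ and $V=\chi v$. These functions have compact support in time. Subtracting the equations, we find on $\R^{n+1}$ that
\begin{equation}\label{Zeq}
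\partial_t(\beta Z+dV)=\dv J+g,\qquad J=\bA\nabla Z+G,
\end{equation}
where $G=\chi(G_0+(\bA-\bar\bA)\nabla v)$ and $g=\chi'(\beta(w-v)+dv)$. Recall that $\frac1{m_0}+\frac1{q_0}=\frac12$. From \eqref{embed} and \eqref{vbound}, with norms taken over $\R^n\times I$,
\begin{equation}\label{sizes}
\|G\|_{L^2}+\|\beta^{-1/2}dv\|_{L^2}\le\K\eta,\qquad\|\nabla Z\|_{L^2}+\|\beta^{1/2}(w-v)\|_{L^2}\le\K .
\end{equation}

Denote by a hat the unitary Fourier transform in $t$, with dual variable $\omega$. By \eqref{vbound}, $\|\Delta_hV\|_{L^2(\R,L^{q_0})}\le\K\min\{h^s,1\}$. Plancherel's theorem and H\"older's inequality give
\[
E_1^2:=\iint|\omega|\,\frac{d^2}\beta\,|\hat V|^2\,dxd\omega
\le N\eta^2\int_0^\infty\|\Delta_hV\|^2_{L^2(\R,L^{q_0})}\frac{dh}{h^2}\le\K\eta^2,
\]
because $(2s-1)^{-1}=3L$. By \eqref{embed}, for almost every $\omega$ we may test the transform of \eqref{Zeq} with the conjugate of $\hat Z(\cdot,\omega)\in W^{1,2}(\R^n)$. This yields
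\begin{equation}\label{fourier}
i\omega\int\beta|\hat Z|^2dx+i\omega\int d\,\hat V\overline{\hat Z}\,dx=-\int\hat J\cdot\nabla\overline{\hat Z}\,dx+\int\hat g\,\overline{\hat Z}\,dx .
\end{equation}
First take absolute values, apply Young's inequality to the second term, and integrate in $\omega$. We obtain
\[
E_2^2:=\iint|\omega|\,\beta|\hat Z|^2dxd\omega\le E_1^2+2\|J\|_{L^2}\|\nabla Z\|_{L^2}+2\|\beta^{-1/2}g\|_{L^2}\|\beta^{1/2}Z\|_{L^2}\le\K .
\]
Next take real parts in \eqref{fourier} and integrate. The first term drops out, and
\[
\kappa\|\nabla Z\|_{L^2}^2\le\|G\|_{L^2}\|\nabla Z\|_{L^2}+E_1E_2+\iint\chi\chi'\beta(w-v)^2+\iint\chi\chi'\,d\,v\,(w-v).
\]
The third term on the right is nonpositive. By \eqref{sizes} and the bounds on $E_1$ and $E_2$, the others are at most $\K\eta$. Since $Z=u-v$ in $Q_{3/2}$, the proof is complete.
\end{proof}

\subsection{Level set estimates}
We give the argument in full, because the dependence of $\eta$ on $\kappa$ matters.

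\begin{proof}[Proof of Theorem \ref{interior}]
After scaling, $Q=Q_4$ and \eqref{norm} holds with $\delta=c\kappa^{1/2-1/p}L^{-3}$. Let $\eta\in(0,1)$ and $\Theta\ge1$ be parameters. Suppose for now that \eqref{apphyp} holds, after scaling, on every weighted cylinder contained in $Q_4$. Put $H=|\nabla u|^2+\eta^{-2}|F|^2$.

Fix $2\le\sigma_1<\sigma_2\le3$ and a dyadic $r_0$ with $\frac12(\sigma_2-\sigma_1)<r_0\le\sigma_2-\sigma_1$. By Lemma \ref{cyl}, $Q_{r_0,\beta}(z)\subset Q_{\sigma_2}$ for $z\in Q_{\sigma_1}$. For dyadic $r\in[r_0/8,r_0]$, the same lemma gives
\[
\fint_{Q_{r,\beta}(z)}H\le\mu_0^2:=N(\sigma_2-\sigma_1)^{-n-3}\int_{Q_4}H .
\]
Let $\mu>\mu_0$. For almost every $z\in Q_{\sigma_1}$ with $|\nabla u(z)|>\mu$, there is a largest dyadic $r\le r_0$ with $\fint_{Q_{r,\beta}(z)}H>\mu^2$, and necessarily $r\le r_0/16$. Vitali's lemma provides disjoint cylinders $C_i=Q_{r_i,\beta}(z_i)$ of this kind such that the cylinders $C_i^*=Q_{4r_i,\beta}(z_i)$ cover almost all of these points. They satisfy
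\begin{equation}\label{exit}
\fint_{Q_{16r_i,\beta}(z_i)}H\le\mu^2<\fint_{C_i}H .
\end{equation}
Proposition \ref{approx}, scaled to $Q_{16r_i,\beta}(z_i)$ and applied to $u/\mu$, gives $v_i$ with
\[
\int_{C_i^*}|\nabla u-\nabla v_i|^2\le\K\eta\mu^2|C_i|,\qquad\int_{C_i^*}|\nabla v_i|^{q_1}\le\K\mu^{q_1}|C_i| .
\]
Where $|\nabla u|>\Theta\mu$ we have $|\nabla u|^2\le4|\nabla u-\nabla v_i|^2+(\Theta\mu)^{2-q_1}|2\nabla v_i|^{q_1}$. Hence
\[
\int_{C_i^*\cap\{|\nabla u|>\Theta\mu\}}|\nabla u|^2\le\K(\eta+\Theta^{2-q_1})\mu^2|C_i| .
\]
The second inequality in \eqref{exit} implies that
\[
\mu^2|C_i|\le2\int_{C_i\cap\{|\nabla u|>\mu/2\}}|\nabla u|^2+2\eta^{-2}\int_{C_i\cap\{|F|>\eta\mu/2\}}|F|^2 .
\]

For $m>0$ let $\Phi(\sigma)=\int_{Q_\sigma}|\nabla u|^2\min\{|\nabla u|,m\}^{p-2}$. Sum over $i$, multiply by $(p-2)\Theta^{p-2}\mu^{p-3}$, and integrate over $\mu_0<\mu<m/\Theta$. Estimating the range $\mu\le\mu_0$ trivially, we get
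\[
\Phi(\sigma_1)\le\K_0(\eta+\Theta^{2-q_1})\Theta^{p-2}\Big(\Phi(\sigma_2)+\eta^{-p}\int_{Q_4}|F|^p\Big)+(\Theta\mu_0)^{p-2}\int_{Q_4}|\nabla u|^2 .
\]
Here $\K_0=e^{N_0L}$, where $N_0=N_0(n,p)$ is independent of $\eta$, $\Theta$ and $m$. Choose
\[
\Theta=(4\K_0)^L,\qquad\eta=\Theta^{2-q_1}.
\]
Since $q_1-p=1/L$, the coefficient of $\Phi(\sigma_2)$ equals $\frac12$.

With this choice $\log(1/\eta)\le NL^2$. The first condition in \eqref{apphyp} therefore holds if $\delta\le c\lambda L^{-2}$, which by \eqref{lambda} is the first condition in \eqref{small}. Since $|\bA-\bar\bA|\le2$, the second condition in \eqref{apphyp} holds with $\delta_1=c\,\eta^{m_0/2}$.

The standard iteration lemma \cite[Lemma 6.1]{Gi} now absorbs $\frac12\Phi(\sigma_2)$ and gives
\[
\Phi(2)\le C(n,p,\kappa)\Big(\int_{Q_4}|F|^p+\Big(\int_{Q_4}H\Big)^{p/2}\Big).
\]
Let $m\to\infty$. As $Q_{1,\beta}(0)\subset Q_2$ and $|Q_{1,\beta}(0)|\ge c$, the theorem follows.
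\end{proof}

\section{A frequency cascade and proof of Theorem \ref{counter}}\label{sec5}
It suffices to take $n=2$. For $n>2$ one adds dummy variables and completes $\bA$ by diagonal entries equal to $1$. In this section $N$ denotes absolute constants. We set $r=\sqrt\kappa$ and assume that
\begin{equation}\label{param}
r\le\rho\ep,\qquad\ep\le\rho ,
\end{equation}
where $\rho\le1/(100\pi)$ is an absolute constant to be chosen. The constants $N$ do not depend on this choice.

\subsection{The coefficients and the solution}
For $k\ge0$ define the phases
\[
\theta_k(x)=r^{-k}x_1\quad(k\text{ even}),\qquad\theta_k(x)=r^{-k}x_2\quad(k\text{ odd}),
\]
so that $\theta_k=r^2\theta_{k+2}$. Let $S_\rho=[-\rho,\rho]+2\pi\mathbb Z$. We put $\beta=1+\ep b$, where
\begin{equation}\label{bdef}
b(x)=\cos\theta_{k+1}(x)\quad\text{if $k$ is the least index with }\theta_k(x)\notin S_\rho,
\end{equation}
and $b(x)=0$ if there is no such index. Let $t_k=\sum_{j<k}r^{2j}$ and $T_*=\lim t_k$. On $[t_k,t_{k+1})$ set
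\[
\bA=\operatorname{diag}(1,\kappa)\quad(k\text{ even}),\qquad\bA=\operatorname{diag}(\kappa,1)\quad(k\text{ odd}).
\]
For all other $t$ set $\bA=\operatorname{diag}(1,\kappa)$.

Let $u$ solve \eqref{model} for $t>0$ with $u(x,0)=\cos x_1$. To be precise, $u$ is a subsequential limit, as $j\to\infty$, of the variational solutions with initial data $\mathbf 1_{B_j}\cos x_1$. By the maximum principle and Caccioppoli's inequality, it is a local weak solution with $|u|\le1$.

For $t_k\le t\le t_{k+1}$ we use the variables
\[
y=(\theta_k(x),\theta_{k+1}(x)),\qquad\sigma=r^{-2k}(t-t_k)\in[0,1],
\]
and write $u(x,t)=U_k(y,\sigma)$. We regard $b$ and $\beta$ as functions of $y$. Because $\kappa=r^2$,
\begin{equation}\label{Ueq}
\beta\,\partial_\sigma U_k=\Delta_yU_k,\qquad U_{k+1}(y_1',y_2',0)=U_k(r^2y_2',y_1',1).
\end{equation}

For any measurable $\beta$ on $\R^2$ with $\frac12\le\beta\le2$, the semigroup generated by $\beta^{-1}\Delta$ preserves constants. Its kernel $\Gamma_\sigma(y,\tilde y)$ with respect to $d\tilde y$ satisfies
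\[
|\Gamma_\sigma|+\sigma|\partial_\sigma\Gamma_\sigma|\le N\sigma^{-1}e^{-|y-\tilde y|^2/(N\sigma)};
\]
see \cite{SC}. Since $\Delta_y\Gamma_\sigma=\beta\partial_\sigma\Gamma_\sigma$, the kernel is $C^1$ in $y$. The gradient estimate for Poisson's equation on balls of radius $\sqrt\sigma$ gives
\begin{equation}\label{gauss}
|\nabla_y\Gamma_\sigma(y,\tilde y)|\le N\sigma^{-3/2}e^{-|y-\tilde y|^2/(N\sigma)} .
\end{equation}
By construction and dominated convergence, $U_k(y,\sigma)=\int\Gamma_\sigma(y,\tilde y)U_k(\tilde y,0)\,d\tilde y$.

\subsection{Propagation of the wave}
Let
\[
G_k=\{x\in\R^2:\ \theta_j(x)\in S_{\rho/2}\text{ for all }j<k\}.
\]

\begin{lemma}\label{cascade}
There are absolute constants $\eta_0,\rho\in(0,1)$ such that the following holds under \eqref{param}. Let $k\ge0$ and $x^0\in G_k$. Put $y^0=(\theta_k(x^0),\theta_{k+1}(x^0))$ and $\xi_i=|y_i-y_i^0|$. Then there is a number $a_k\ge(\ep/5)^k$ such that, for all $y\in\R^2$,
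\begin{equation}\label{IH}
|\partial_1U_k(y,0)+a_k\sin y_1|\le\eta_0a_ke^{\xi_1+\xi_2},\qquad|\partial_2U_k(y,0)|\le\rho\ep a_ke^{\xi_1+\xi_2}.
\end{equation}
If in addition $|\sin y_1^0|\ge\frac12$, then
\begin{equation}\label{lower}
|\partial_1U_k(y^0,\sigma)|\ge a_k/10\qquad\text{for }\tfrac12\le\sigma\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$, \eqref{IH} holds with $a_0=1$. Assume that it holds for some $k$ and some $x^0\in G_k$. We prove \eqref{lower}, and we prove \eqref{IH} for $k+1$ when $x^0\in G_{k+1}$.

\smallskip\noindent\emph{Step 1: an expansion.}
Let $U=(U_k-U_k(y^0,0))/a_k$ and $f(y_1)=U(y_1,y_2^0,0)$. By \eqref{IH},
\begin{equation}\label{data}
|f'(y_1)+\sin y_1|\le\eta_0e^{\xi_1},\qquad|U(y,0)-f(y_1)|\le\rho\ep\,e^{\xi_1+\xi_2}.
\end{equation}
Let $V(y_1,\sigma)$ be the Gaussian solution of $V_\sigma=\partial_1^2V$ with initial value $f$, and put
\[
\psi(y_1,\sigma)=-(1-e^{-\sigma})V_\sigma(y_1,\sigma).
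\]
Then $\psi_\sigma-\partial_1^2\psi+\psi=-V_\sigma$. Since $|f'|\le2e^{\xi_1}$, we have $|\partial_1^jV|\le N\sigma^{(1-j)/2}e^{\xi_1}$ for $1\le j\le4$ and $0<\sigma\le1$. Hence
\begin{equation}\label{Vpsi}
|V_\sigma|+|\psi_\sigma|\le N\sigma^{-1/2}e^{\xi_1},\qquad|\partial_1V|+|\partial_1\psi|+\sigma^{-1/2}|\psi|\le Ne^{\xi_1}.
\end{equation}
The first inequality in \eqref{data} also gives, for $\frac12\le\sigma\le1$,
\begin{equation}\label{values}
|\partial_1V(y_1^0,\sigma)+e^{-\sigma}\sin y_1^0|+|\psi(y_1^0,1)-(e^{-1}-e^{-2})\cos y_1^0|\le N\eta_0 .
\end{equation}
Define the remainder $W$ by
\begin{equation}\label{expand}
U=V+\ep\,\psi\cos y_2+W .
\end{equation}
Then $W(y,0)=U(y,0)-f(y_1)$, and a direct computation gives
\[
\beta W_\sigma-\Delta W=E:=-\ep(b-\cos y_2)V_\sigma-\ep^2b\,\psi_\sigma\cos y_2 .
\]

\smallskip\noindent\emph{Step 2: the remainder.}
Let $D=\rho/(2r^2)$. If $\xi_1,\xi_2\le D$, then each phase $\theta_j$ with $j<k$ differs from $\theta_j(x^0)$ by at most $r^2D=\rho/2$, and so lies in $S_\rho$. By \eqref{bdef}, $b=\cos y_2$ at such points unless $y_1\in S_\rho$. At all other points $e^{\xi_1}\le e^{-D}\varpi$, where $\varpi(y)=e^{2\xi_1+\xi_2}$. By \eqref{param}, $e^{-D}+\ep\le2\rho$. Thus \eqref{Vpsi} yields
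\[
|E(y,\sigma)|\le N\ep\,\sigma^{-1/2}\big(\mathbf 1_{S_\rho}(y_1)+\rho\big)\varpi(y).
\]
We have $\varpi(\tilde y)\le e^{3|y-\tilde y|}\varpi(y)$. So \eqref{gauss} implies, for $0<\tau\le1$,
\[
\int|\nabla_y\Gamma_\tau(y,\tilde y)|\big(\mathbf 1_{S_\rho}(\tilde y_1)+\rho\big)\varpi(\tilde y)\,d\tilde y
\le\frac N{\sqrt\tau}\min\Big\{1,\frac\rho{\sqrt\tau}\Big\}\varpi(y)\le N\sqrt\rho\,\tau^{-3/4}\varpi(y).
\]
Duhamel's formula applies to $W$. Indeed, $U$ is given by the semigroup. The function $V+\ep\psi\cos y_2$ and its gradient grow at most exponentially, so it can be cut off in $y$ with errors that vanish by the Gaussian bound. Using \eqref{data} for the initial value, we conclude that for $\frac12\le\sigma\le1$,
\begin{equation}\label{Wbound}
|\nabla W(y,\sigma)|\le N\ep\Big(\rho+\sqrt\rho\int_0^\sigma(\sigma-\tau)^{-3/4}\tau^{-1/2}d\tau\Big)\varpi(y)\le N\ep\sqrt\rho\,\varpi(y).
\end{equation}

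If $|\sin y_1^0|\ge\frac12$, then \eqref{Vpsi}--\eqref{Wbound} give $|\partial_1U(y^0,\sigma)|\ge\frac1{2e}-N(\eta_0+\rho)$. This proves \eqref{lower} when $\eta_0$ and $\rho$ are small.

\smallskip\noindent\emph{Step 3: the next wave.}
Suppose that $x^0\in G_{k+1}$, so that $\cos y_1^0\ge0.99$. Since $e^{-1}-e^{-2}>0.23$, \eqref{values} gives $\psi(y_1^0,1)\ge\frac15$ for small $\eta_0$. We now fix $\eta_0$ and set
\[
a_{k+1}=\ep\,\psi(y_1^0,1)\,a_k\ge\ep a_k/5 .
\]
By \eqref{Ueq}, the distances at the next level are $\xi_1'=\xi_2$ and $\xi_2'=r^{-2}\xi_1$. Hence $\varpi\le e^{\xi_1'+\xi_2'}$. Also, by \eqref{Vpsi},
\[
|\psi(y_1,1)-\psi(y_1^0,1)|\le N\xi_1e^{\xi_1}\le Nr^2e^{\xi_2'} .
\]
Differentiate \eqref{expand} in $y_2=y_1'$, noting that $V$ does not depend on this variable. With \eqref{Wbound} we get
\[
|\partial_1U_{k+1}(y',0)+a_{k+1}\sin y_1'|\le N\ep a_k(r^2+\sqrt\rho)e^{\xi_1'+\xi_2'}\le N\sqrt\rho\,a_{k+1}e^{\xi_1'+\xi_2'} .
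\]
Differentiate \eqref{expand} in $y_1=r^2y_2'$ and use $r\le\rho\ep$. We get
\[
|\partial_2U_{k+1}(y',0)|=r^2a_k|\partial_1U(y,1)|\le Nr^2a_k\varpi\le N\rho^2\ep\,a_{k+1}e^{\xi_1'+\xi_2'} .
\]
If $\rho$ is so small that $N\sqrt\rho\le\eta_0$ and $N\rho\le1$, this is \eqref{IH} for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $C_*=1/\rho$. The hypothesis reads $r^{1-2/p}\le\rho\ep$ and $\ep\le\rho$, so \eqref{param} holds.

For $k\ge2$, a \emph{cell of order $k$} is a rectangle contained in $G_k$ of the form $\{\theta_{k-2}\in I',\ \theta_{k-1}\in I''\}$, where $I'$ and $I''$ are components of $S_{\rho/2}$. On a cell, $\theta_k=r^{-2}\theta_{k-2}$ runs over an interval of length $\rho r^{-2}\ge8\pi$. At least half of this interval consists of whole periods. Therefore $|\sin\theta_k|\ge\frac12$ on at least one third of the cell, and the cells of order $k+1$ inside it fill at least the fraction $\rho/(4\pi)$ of it.

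Every neighborhood $\mathcal O$ of $0\in\R^2$ contains the cell $\{|\theta_{k_0-2}|,|\theta_{k_0-1}|\le\rho/2\}$ for some $k_0$. Hence there is $c_{\mathcal O}>0$ such that
\[
\big|\{x\in\mathcal O\cap G_k:\ |\sin\theta_k(x)|\ge\tfrac12\}\big|\ge c_{\mathcal O}\Big(\frac\rho{4\pi}\Big)^k\qquad\text{for all }k\ge k_0 .
\]
By \eqref{lower}, $|\nabla_xu|\ge\frac1{10}\big(\frac\ep{5r}\big)^k$ on this set during the second half of $[t_k,t_{k+1}]$. Thus
\[
\int_{t_k}^{t_{k+1}}\!\!\int_{\mathcal O}|\nabla u|^p\,dxdt\ge\frac{c_{\mathcal O}}{2\cdot10^p}\Big[\frac\rho{4\pi}\Big(\frac\ep5\Big)^pr^{2-p}\Big]^k .
\]
The expression in brackets is at least $\frac\rho{4\pi}(5\rho)^{-p}\ge(100\pi\rho)^{-1}\ge1$. So the sum over $k$ diverges, and $t_k\to T_*$.
\end{proof}

\section{Global estimates and proof of Theorem \ref{main}}\label{sec6}
The map $F\mapsto\nabla u$ given by the energy solution is bounded on $L^2(\Omega_T)^n$. Test the forward and backward problems against each other. This shows that its adjoint is, up to the reflection $t\mapsto T-t$, the same map for $\beta$ and the transpose of $\bA(T-t)$. Hence \eqref{CZ} holds for $\bA(t)$ and $p$ if and only if it holds for the transpose of $\bA(T-t)$ and $p/(p-1)$. Since $|\frac12-\frac1p|$ is the same for both exponents, we may assume that $p>2$.

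\begin{proof}[Proof of \textup{(i)}]
Extend $F$ by zero and $\bA$ by the identity for $t\notin(0,T)$. Continue $u$ as the energy solution for all $t>0$, and by zero for $t<0$. The energy inequality gives $\nabla u\in L^2(\R^{n+1})^n$. Since $\bA$ does not depend on $x$, Theorem \ref{interior} gives, for every $R$,
\[
\|\nabla u\|_{L^p(Q_{R,\beta}(0))}\le N|Q_{R,\beta}(0)|^{\frac1p-\frac12}\|\nabla u\|_{L^2(\R^{n+1})}+N\|F\|_{L^p},
\]
with $N=N(n,p,\kappa)$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Take $\beta$, $\bA$ and $u$ from Theorem \ref{counter}. Translate them so that the singular point lies in $B\times(0,T)$, where $B$ is a ball with $\overline B\subset\Omega$. Let $\zeta\in C_0^\infty(B\times(0,T))$ equal $1$ near that point and be supported where $u$ is defined. Then
\[
\beta(\zeta u)_t-\dv(\bA\nabla(\zeta u))=f-2\dv(u\bA\nabla\zeta),\qquad f=\big(\beta\zeta_t+\dv(\bA\nabla\zeta)\big)u .
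\]
The function $f$ is bounded, because $\bA$ does not depend on $x$. The function $\mu(t)=\int\beta\zeta u\,dx$ has compact support in $(0,T)$ and satisfies $\mu'=\int f\,dx$.

Choose $\phi\in C_0^\infty(B)$ with $\int\beta\phi=1$, and let $w=\zeta u-\mu\phi$. Then
\[
\beta w_t-\dv(\bA\nabla w)=(f-\mu'\beta\phi)+\dv(\mu\bA\nabla\phi-2u\bA\nabla\zeta).
\]
For almost every $t$, the first term on the right has mean zero on $B$. Bogovski\u{\i}'s integral operator, whose kernel is $O(|x-y|^{1-n})$, writes it as the divergence of a bounded field supported in $\overline B$; see \cite[Section III.3]{Ga}. So $w$ solves \eqref{eqn} with a bounded $F$, and both $w$ and $F$ have compact support in $\Omega_T$. Hence $w$ is the energy solution for this $F$, while $\nabla w\notin L^p(\Omega_T)^n$.
\end{proof}

Because $w$ has compact support, the same proof applies to the Dirichlet problem.

\section{Examples}\label{sec7}
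\begin{remark}
\begin{enumerate}[leftmargin=*]
\item[\textup{(a)}] Expanding the square shows that $[[\beta]]_D^2=\sup_{B\subset D}(\beta)_B(\beta^{-1})_B-1$. By the John--Nirenberg inequality, $[[e^\varphi]]_{\R^n}\le N(n)\|\varphi\|_{\rm BMO}$ when $\|\varphi\|_{\rm BMO}$ is small. Theorem \ref{interior} therefore applies to the singular or degenerate weights $|x|^\alpha e^{b(x)}$ and $|x_n|^\alpha e^{b(x)}$, with $b$ merely measurable, whenever
\[
|\alpha|+\|b\|_{L^\infty}\le c(n,p)\,\kappa^{\frac12-\frac1p}\big(\log(e/\kappa)\big)^{-3}.
\]
\item[\textup{(b)}] Equation \eqref{model} is also the non-divergence equation $u_t=\beta(x)^{-1}a_{ij}(t)D_{ij}u$, of the type for which $W^{2,\varepsilon}$ estimates are studied in \cite{FP2}. The solution in Theorem \ref{counter} is bounded, so the Gagliardo--Nirenberg inequality shows that $D^2u\notin L^{p/2}_{\rm loc}$. Thus for every $q>1$, including $q=2$, there is a uniformly parabolic equation of this form with a bounded solution whose Hessian is not locally in $L^q$.
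\end{enumerate}
\end{remark}

\end{document}
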